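\documentclass[prd,aps,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{A Minimum keV Line Flux from Light Nonthermal Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two colored scalars $X_{1,2}$ and two singlet fermions $N_{1,2}$ with masses close to the proton mass can produce the baryon asymmetry, the dark matter, and a keV line from $N_2\to N_1\gamma$. The strength of this line has so far been a free parameter. We show that the observed abundances bound it from below whenever the near degeneracy of the singlets is due to a symmetry. The bound contains no Yukawa coupling or phase, and it holds for any ratio of the scalar widths to their mass splitting. We give explicit couplings that attain it. For a 3.5 keV line, a lighter scalar of mass $m_1=2$ TeV and a reheat temperature below 1 GeV, the lifetime of $N_2$ cannot exceed $8\times10^{23}\,{\rm s}/(1-m_1^2/m_2^2)^2$. If the scalars come from modulus decay and $N_2$ survives until today, XRISM data at this energy require 2 TeV scalars to be degenerate to about 1\%. Narrow scalars with $m_2\ge2m_1$ must then be heavier than 28 TeV.
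\end{abstract}

\maketitle

\section{Introduction}

The 3.5 keV feature reported in 2014~\cite{Bulbul,Boyarsky} prompted many models of X-ray emission by dark matter (DM). Blank-sky data have since been found to exclude the required decay rate by more than an order of magnitude~\cite{Dessert}, and XRISM sees no line in stacked clusters~\cite{XRISM}. The question is still debated, and a weak residual has recently been reported in the Galactic halo~\cite{Zadorozhna}. Such searches can decide the fate of a model only if its line cannot be made arbitrarily faint.

Allahverdi, Dutta and Gao~\cite{ADG} obtained the line from a transition between two GeV singlets, in a model where late decays of colored scalars create both the DM and the baryons~\cite{AD}. They fitted the singlet couplings to the reported flux. The cosmology of the one-singlet version was later studied with resonant CP violation~\cite{DevMohapatra,ADD}. The closest result to ours is that of Ref.~\cite{ADD}, which limits the ratio of singlet to diquark couplings on resonance, for couplings of universal modulus. It does not cover general couplings or treat the line. An X-ray continuum has been tied to the DM abundance in freeze-in models with a light mediator~\cite{Krnjaic}.

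In this paper we determine the smallest line flux that is compatible with both abundances, when the keV splitting in the model of Ref.~\cite{ADG} is protected by a symmetry. The reasoning is in the spirit of the Davidson--Ibarra bound~\cite{DI}, where a low-energy quantity limits a CP asymmetry. Here that quantity is the magnetic moment of the DM.

\section{The model}

The new fields are two color-triplet, iso-singlet scalars $X_\alpha$ with masses $m_1<m_2$, and two Weyl singlets $N_{1,2}$. We choose the singlet phases so that their masses $M_{2,1}=M\pm\Delta M/2$ are positive, and define
\begin{equation}
\chi=\frac{N_2+iN_1}{\sqrt2},\qquad \eta=\frac{N_2-iN_1}{\sqrt2}.
\end{equation}
In this basis the Lagrangian of Ref.~\cite{ADG} reads
\begin{align}
-{\cal L}_{\rm new}={}&m_\alpha^2|X_\alpha|^2+\Big[X_\alpha^*(\lambda_{\alpha i}\chi+\tilde\lambda_{\alpha i}\eta)u_i^c\nonumber\\
&+\tfrac12\lambda'_{\alpha ij}X_\alpha d_i^cd_j^c+M\chi\eta\nonumber\\
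&+\tfrac14\Delta M(\chi\chi+\eta\eta)+{\rm h.c.}\Big].
\label{lag}
\end{align}
Kinetic terms and color indices are suppressed, and $\lambda'_{\alpha ij}$ is antisymmetric in the flavor indices $i,j$. Both $N_1$ and the proton are stable if $|M_{1,2}-m_p|<m_e$~\cite{AD}. We take $M=938.5$ MeV.

A 3.5 keV line needs $\Delta M/M\simeq4\times10^{-6}$. For $\tilde\lambda=0$ and $\Delta M=0$, Eq.~(\ref{lag}) conserves a baryon number under which $X_\alpha$, $\chi$ and $\eta$ have charges $2/3$, $1$ and $-1$. The singlets then form a Dirac fermion, and a small $\Delta M$ is technically natural, as in inelastic DM~\cite{TSW}.

This is the only way for an internal symmetry to enforce $M_1=M_2$ while allowing baryogenesis. Such a symmetry preserves the kinetic and mass terms of $(N_1,N_2)$, so it acts on them through a subgroup of $O(2)$. The subgroup has no invariant real line, since otherwise a splitting would be allowed. It therefore contains a rotation by an angle $\theta\ne0,\pi$, under which $\chi$ and $\eta$ acquire the distinct phases $e^{\pm i\theta}$. The quark masses and mixings allow this element to act on $u^c$ and $d^c$ only by flavor-universal phases. Since $m_1\neq m_2$, it acts on each $X_\alpha$ by a phase. These two phases are equal, because baryogenesis requires both scalars to couple to $d^cd^c$, see Eq.~(\ref{asym}). All the operators $X_\alpha^*u_i^c$ thus transform alike, and at most one of $\chi,\eta$ can couple to them. Up to an exchange of names, $\tilde\lambda=0$.

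We refer to $\tilde\lambda=0$ as the symmetric model. Unequal keV masses for $\chi\chi$ and $\eta\eta$ would induce $\tilde\lambda/\lambda\sim\Delta M/M$, which is negligible. Every singlet is then produced as $\chi$ or its antiparticle, so half of the singlets are $N_2$.

We adopt the nonthermal history of Refs.~\cite{AD,ADG,ADD}. A scalar $S$ reheats the universe to a temperature $T_R$ far below the weak scale. Its decays yield $Y_\alpha$ pairs of mass eigenstates $X_\alpha X_\alpha^*$ per unit entropy. The decays of these pairs are the only source of baryon asymmetry, and the singlets do not interact afterwards. We write $Y_X=\max(Y_1,Y_2)$. The energy released per unit entropy is $3T_R/4$ and each pair costs at least $2m_1$, so
\begin{equation}
Y_X\le\frac{3T_R}{8m_1}.
\label{YX}
\end{equation}
For a gravitationally coupled modulus with $T_R<1$ GeV, Ref.~\cite{ADD} finds a yield of at most $3\times10^{-7}$, which is also a limit on $Y_X$.

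\section{keV photon from $N_2$ decay}

The relevant combinations of couplings are
\begin{align}
G&=\sum_{\alpha,i}\frac{|\lambda_{\alpha i}|^2+|\tilde\lambda_{\alpha i}|^2}{m_\alpha^2},\nonumber\\
\zeta&=\frac1G\sum_{\alpha,i}\frac{|\lambda_{\alpha i}|^2-|\tilde\lambda_{\alpha i}|^2}{m_\alpha^2}.
\end{align}
The quark--scalar loop gives the Dirac field $\Psi=(\chi,\eta^\dagger)$ a magnetic moment, $\frac12\mu\bar\Psi\sigma^{\mu\nu}\Psi F_{\mu\nu}$. For $M\ll m_\alpha$ the standard one-loop result~\cite{Leveille,Lavoura} is, up to an overall sign,
\begin{align}
\mu={}&\frac{eQ_uN_cM}{32\pi^2}\sum_{\alpha,i}\big(|\lambda_{\alpha i}|^2-|\tilde\lambda_{\alpha i}|^2\big)\nonumber\\
&\times\int_0^1\frac{x(1-x)\,dx}{(1-x)m_\alpha^2+xm_{u_i}^2}
\simeq\frac{eM\zeta G}{32\pi^2},
\end{align}
where $Q_uN_c=2$. Terms in $\lambda\tilde\lambda^*$ do not contribute, since $\chi\sigma^{\mu\nu}\chi=\eta\sigma^{\mu\nu}\eta=0$. From now on we neglect quark masses relative to $m_\alpha$.

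In the Majorana basis $\mu$ is a transition moment. At leading order in $\Delta M/M$ the width of $N_2\to N_1\gamma$ is $\mu^2\Delta M^3/\pi$, that is,
\begin{equation}
\Gamma_{N_2}=\frac{\alpha_{\rm em}M^2\Delta M^3}{256\pi^4}\,\zeta^2G^2 .
\label{width}
\end{equation}
For $\Delta M=3.5$ keV this equals $16.8\,(\zeta G\,{\rm GeV}^2)^2\,{\rm s}^{-1}$. It reproduces the generic width of Ref.~\cite{ADG} for one quark flavor and a relative phase $\pi/2$ between the couplings of $N_1$ and $N_2$. The suppressed case considered there is $\zeta=0$. The symmetric model has $\zeta=1$, so different scalars and flavors cannot cancel.

X-ray searches quote a lower limit $\tau_{\rm lim}$ on the lifetime of a DM particle of mass $2\Delta M$ that emits one photon. Suppose that the singlets of the symmetric model are the DM and that $N_2$ is stable on cosmological time scales. Comparing the photon rates per unit mass gives $\Gamma_{N_2}/(2M)<1/(2\Delta M\,\tau_{\rm lim})$, or
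\begin{equation}
G<\frac{4.0\times10^{-12}}{{\rm GeV}^{2}}\left(\frac{3.5\,{\rm keV}}{\Delta M}\right)^{2}\left(\frac{10^{27}\,{\rm s}}{\tau_{\rm lim}}\right)^{1/2}.
\label{xray}
\end{equation}
At 3.55 keV, XRISM gives $\tau_{\rm lim}=1.0\times10^{27}$ s at $3\sigma$, while the original cluster signal corresponds to a lifetime of $5\times10^{27}$ s~\cite{XRISM}. We represent the blank-sky result~\cite{Dessert} by $\tau_{\rm lim}=5\times10^{28}$ s.

\section{Minimum flux from baryogenesis}

The observed baryon and DM numbers per unit entropy are $Y_B=8.7\times10^{-11}$ and, for DM of mass $M$, $Y_{\rm DM}=4.66\times10^{-10}$~\cite{Planck}. They enter through
\begin{equation}
Y_*=Y_{\rm DM}-\sqrt{Y_{\rm DM}^2-Y_B^2}=8.2\times10^{-12}.
\end{equation}
The scalar masses and tree-level total widths $\Gamma_\alpha$ enter through
\begin{equation}
\delta=\frac1{m_1^2}-\frac1{m_2^2},\qquad
w=\frac{\Gamma_1}{m_1^3}+\frac{\Gamma_2}{m_2^3}.
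\end{equation}
We will show that any couplings that produce $Y_B$ without overproducing DM satisfy
\begin{equation}
G\ \ge\ 4\pi\frac{Y_*}{Y_X}\left(\frac{\delta^2}{w}+w\right)\ \ge\ 8\pi\frac{Y_*}{Y_X}\,\delta .
\label{Gbound}
\end{equation}
In the symmetric model, Eq.~(\ref{width}) then gives our main result,
\begin{equation}
\Gamma_{N_2}\ge\frac{\alpha_{\rm em}M^2\Delta M^3}{4\pi^2}
\left(\frac{Y_*}{Y_X}\right)^{2}\left(\frac1{m_1^2}-\frac1{m_2^2}\right)^{2}.
\label{main}
\end{equation}
For general $\tilde\lambda$ the right-hand side is multiplied by $\zeta^2$. We work at leading order in $\Gamma_\alpha/m_\alpha$ and in the standard model couplings, and to all orders in $\Gamma_\alpha/(m_2-m_1)$.

\subsection{Branching ratios}

For each $X_\alpha$, collect the couplings to the singlet channels and to the diquark channels into vectors
\begin{equation}
a_\alpha=\frac{(\lambda^*_{\alpha i},\tilde\lambda^*_{\alpha i})}{\sqrt{16\pi}\,m_\alpha},\qquad
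d_\alpha=\frac{(\lambda'_{\alpha ij})_{i<j}}{\sqrt{8\pi}\,m_\alpha}.
\end{equation}
The matrix $K_{\alpha\beta}=a_\alpha^\dagger a_\beta+d_\alpha^\dagger d_\beta$ is positive semidefinite, with $K_{\alpha\alpha}=\Gamma_\alpha/m_\alpha^3$. Thus
\begin{equation}
{\rm Tr}\,K=w,\qquad |a_1|^2+|a_2|^2=\frac{G}{16\pi}.
\label{traces}
\end{equation}
We may assume $K_{11},K_{22}>0$, since otherwise one scalar decouples and there is no asymmetry.

CP violation arises only from scalar mixing, because the model has no CP-violating vertex diagram at one loop~\cite{AD}. We treat the mixing with the usual resummed propagator~\cite{LiuSegre,CoviRoulet,Pilaftsis}. With dispersive parts absorbed by on-shell renormalization, its inverse at invariant mass squared $s$ is
\begin{equation}
D^{-1}=s-m^2+is\,mKm=s\,m(\omega-\Omega+iK)m .
\end{equation}
Here $m={\rm diag}(m_1,m_2)$, $\omega=-1/s$, and $\Omega={\rm diag}(\omega_1,\omega_2)$ with $\omega_\alpha=-1/m_\alpha^2$. Note that $\omega_2-\omega_1=\delta$.

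Let $a$ be the matrix with columns $a_1,a_2$, and let $e_\alpha$ be the unit vectors of the mass basis. A scalar produced as $X_\alpha$ yields a singlet with probability $\int ds\,W s\,|a\,mDe_\alpha|^2/\pi$, where $W(s)$ is the production phase space normalized to $W(m_\alpha^2)=1$. In terms of $\omega$, the integrand contains the smooth factor $Ws/m_\alpha^2$. The narrow-width approximation sets this factor to one. This remains valid when the two poles overlap, since the factor is then $1+{\cal O}(\Gamma/m)$ across both.

For $X_\alpha^*$ all couplings are conjugated, which is equivalent to reversing the sign of $iK$. The singlet branching ratios of $X_\alpha$ (upper sign) and $X_\alpha^*$ (lower sign) are therefore
\begin{equation}
B_\alpha^\pm=\int_{-\infty}^{\infty}\frac{d\omega}{\pi}\,\big|a(\omega-\Omega\pm iK)^{-1}e_\alpha\big|^2 .
\label{Bint}
\end{equation}

To evaluate this, set $\xi=\omega-(K_{11}\omega_2+K_{22}\omega_1)/w$. Then
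\begin{align}
P&\equiv\det(\omega-\Omega+iK)=\xi^2+c\,\xi-k+iw\xi,\nonumber\\
k&=K_{11}K_{22}\,\delta^2/w^2+\det K>0,
\label{kdef}
\end{align}
with $c=(K_{11}-K_{22})\delta/w$. The zeros of $P$ correspond to the eigenvalues of $\Omega-iK$. They lie strictly in the lower half plane, because $K\ge0$ and $k>0$. Closing the contour above gives $\int d\xi/P=0$ and $\int\xi\,d\xi/P=-i\pi$, with symmetric limits.

Define $I_n=\int\xi^nd\xi/(\pi|P|^2)$. The imaginary and real parts of the first identity give $I_1=0$ and $I_2=kI_0$. The imaginary part of the second gives $I_2=1/w$.

By Cramer's rule, the vector in Eq.~(\ref{Bint}) for $\alpha=1$ has norm $|\xi a_1-U_\pm/w|/|P|$, where
\begin{equation}
U_\pm=(\delta\mp iw)K_{22}\,a_1\pm iwK_{21}\,a_2 .
\end{equation}
It follows that
\begin{equation}
B_1^\pm=\frac{|a_1|^2}{w}+\frac{|U_\pm|^2}{w^3k},
\label{Bexact}
\end{equation}
and in particular
\begin{equation}
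B_1^--B_1^+=\frac{4K_{22}\,\delta}{w^2k}\,{\rm Im}\big[(a_1^\dagger a_2)(d_2^\dagger d_1)\big].
\label{asym}
\end{equation}
The results for $X_2$ follow from $1\leftrightarrow2$ and $\delta\to-\delta$.

There are two checks. Adding the diquark channels to Eq.~(\ref{Bexact}) gives a total probability $K_{11}/w+K_{22}/w=1$. For $w\ll\delta$, half of Eq.~(\ref{asym}) is the one-loop asymmetry per decay of Ref.~\cite{AD}, up to the sign convention.

\subsection{The bound}

Write $\delta+iw=re^{i\phi}$, so that $r^2=\delta^2+w^2$. The terms in $a_1$ cancel in the combination
\begin{equation}
e^{i\phi}U_+-e^{-i\phi}U_-=\frac{2iw\delta}{r}K_{21}\,a_2 .
\label{cancel}
\end{equation}
The first term of Eq.~(\ref{Bexact}) is the same for both signs. The triangle inequality therefore gives
\begin{align}
\Big(\sqrt{B_1^+}-\sqrt{B_1^-}\Big)^2&\le\frac{(|U_+|-|U_-|)^2}{w^3k}\nonumber\\
&\le\frac{4\delta^2|K_{12}|^2}{r^2wk}\,|a_2|^2 .
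\end{align}
Since $K\ge0$, Eq.~(\ref{kdef}) implies $k\ge|K_{12}|^2\delta^2/w^2$. Hence
\begin{equation}
\Big(\sqrt{B_1^+}-\sqrt{B_1^-}\Big)^2\le\frac{4w}{\delta^2+w^2}\,|a_2|^2 ,
\label{key}
\end{equation}
and the same holds with $1\leftrightarrow2$. The CP violation in the decay of each scalar is thus limited by the other scalar's contribution to $G$.

Let $Y_\pm=\sum_\alpha Y_\alpha B_\alpha^\pm$. Apply the triangle inequality to the two vectors with components $\sqrt{Y_\alpha B_\alpha^\pm}$, and use Eqs.~(\ref{traces}) and (\ref{key}):
\begin{align}
\big(\sqrt{Y_+}-\sqrt{Y_-}\big)^2&\le\sum_\alpha Y_\alpha\Big(\sqrt{B_\alpha^+}-\sqrt{B_\alpha^-}\Big)^2\nonumber\\
&\le\frac{Y_XG}{4\pi}\,\frac{w}{\delta^2+w^2}.
\label{sum}
\end{align}

The decay of $X_\alpha$ leaves baryon number $-1/3$ in quarks if it yields a singlet, and $2/3$ otherwise. A pair thus leaves $B_\alpha^--B_\alpha^+$ on average, and $Y_B=Y_--Y_+$. The singlets initially carry the opposite charge, as in hylogenesis~\cite{Hylo}. Their total yield is $Y_N=Y_++Y_-$, so
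\begin{equation}
\big(\sqrt{Y_+}-\sqrt{Y_-}\big)^2=Y_N-\sqrt{Y_N^2-Y_B^2}\ \ge\ Y_* .
\label{yields}
\end{equation}
The last step holds because the middle expression decreases with $Y_N$, and $Y_N\le Y_{\rm DM}$. Equations~(\ref{sum}) and (\ref{yields}) give the first inequality in Eq.~(\ref{Gbound}). The second follows from $\delta^2/w+w\ge2\delta$. This establishes Eq.~(\ref{main}).

The line cannot be weakened by making the singlets a subdominant part of the DM. The minimum flux is proportional to $Y_N(Y_N-\sqrt{Y_N^2-Y_B^2})^2$, which grows as $Y_N$ is lowered.

For $m_1\simeq m_2$, the decay of $S$ could also produce superpositions of the two scalars. Replacing $e_1$ by a unit vector $\psi$ replaces $K_{21}a_2$ in Eq.~(\ref{cancel}) by
\begin{equation}
a\begin{pmatrix}0&K_{12}\\K_{21}&-2K_{11}\end{pmatrix}\psi .
\end{equation}
Relabel the scalars so that $K_{11}\le K_{22}$. The norm of this matrix is at most $(1+\sqrt2)\sqrt{K_{11}K_{22}}$, and $k\ge K_{11}K_{22}\delta^2/w^2$. The same steps then give Eq.~(\ref{Gbound}) with its lower bounds divided by $3+2\sqrt2$, and with $Y_X$ the total yield of pairs.

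\subsection{Couplings that attain the bound}

Let $S$ produce only $X_1$, with $Y_X\gg Y_{\rm DM}$. Both observed abundances are obtained if $B_1^\pm=(p\mp q)^2$, where
\begin{equation}
p\pm q=\sqrt{\frac{Y_{\rm DM}\pm Y_B}{2Y_X}},\qquad 4q^2=\frac{Y_*}{Y_X}.
\end{equation}
Keep one $\chi u^c$ channel and one diquark channel, with $0<d_1\ll d_2\simeq\sqrt w$. Neglecting $a$ in $K$, we have $K_{21}=d_1d_2$ and $k\simeq d_1^2\delta^2/w$. Equation~(\ref{Bexact}) becomes
\begin{equation}
B_1^\pm\simeq\left|\frac{r\,a_1}{\delta\,d_1}+\Big(-\frac w\delta\pm i\Big)\frac{\sqrt w\,a_2}{r}\right|^2 .
\end{equation}
Now choose
\begin{equation}
a_1=\frac{d_1}{r}\,(wq-i\delta p),\qquad a_2=\frac{qr}{\sqrt w}.
\label{sat}
\end{equation}
Then $B_1^\pm=|-ip\pm iq|^2=(p\mp q)^2$, as required. As $d_1\to0$,
\begin{equation}
G\to\frac{16\pi q^2r^2}{w}=4\pi\frac{Y_*}{Y_X}\left(\frac{\delta^2}{w}+w\right).
\end{equation}
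Neglecting $a$ in $K$ introduces relative errors of order $p^2$ and $(qr/w)^2$.

The first inequality in Eq.~(\ref{Gbound}) is therefore sharp for every perturbative width with $w\gg q\delta$. Equation~(\ref{main}) is attained at $w=\delta$, which is perturbative when the masses differ by up to several percent. For well separated masses one has $w\ll\delta$, and the minimum rate exceeds Eq.~(\ref{main}) by a factor $(\delta/2w)^2$.

As an example, take $m_1=3$ TeV, $m_2=3.06$ TeV, $m_S=7.5$ TeV and $T_R=0.1$ GeV. If $S$ always decays to $X_1X_1^*$, then $Y_X=3T_R/4m_S=10^{-5}$, $p=4.81\times10^{-3}$ and $q=4.53\times10^{-4}$. We couple the scalars to $\chi t^c$ and $s^cb^c$. For $w=\delta$, Eq.~(\ref{sat}) gives
\begin{align}
\lambda'_{2,sb}&=1.01,&\lambda_{2,t}&=2q\,\lambda'_{2,sb}=9.1\times10^{-4},\nonumber\\
\lambda'_{1,sb}&=0.01,&\lambda_{1,t}&=(q+ip)\,\lambda'_{1,sb}.
\end{align}
The result is $G=8.9\times10^{-14}\,{\rm GeV}^{-2}$, which is 0.3\% above the bound. For $\Delta M=3.5$ keV the lifetime of $N_2$ is $7.5\times10^{24}$ s. The flux equals that of 7 keV DM with a lifetime of $2\times10^{30}$ s, and so satisfies the limits quoted above. Brighter lines are obtained by lowering the branching ratio of $S$ to $X_1X_1^*$ and using Eq.~(\ref{sat}) again. A branching ratio of 12\% gives the lifetime $10^{23}$ s of Ref.~\cite{ADG}.

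Order-of-magnitude estimates indicate that this example follows the assumed history. Singlets made thermally at $T\gtrsim5$ GeV are diluted by the decay of $S$ to a yield of about $3\times10^{-4}(T_R/T)^5\lesssim10^{-12}$, even if they reach equilibrium. At lower temperatures the top quark decouples, and the remaining interactions have strength at most of order $G$. They contribute a yield $\lesssim10^{-2}G^2T_R^3M_P\sim10^{-13}$, where $M_P$ is the reduced Planck mass.

The injected singlets have energies $E\le3$ TeV. They can make a top quark only on targets with momentum above $m_t^2/4E\simeq25\,T_R$, and otherwise scatter with probability $\lesssim G^2ET_R^2M_P\sim10^{-6}$. Their redshifted velocity today is a few times $10^{-9}$. This is below the value $1.5\times10^{-8}$ for a thermal relic at the Lyman-$\alpha$ limit of 5.3 keV~\cite{Irsic}.

\subsection{Comparison with X-ray data}

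Combining Eqs.~(\ref{YX}) and (\ref{main}) removes all reference to the mass and branching ratios of $S$. The lifetime of $N_2$ in the symmetric model obeys
\begin{align}
\tau_{N_2}\le{}&\frac{7.9\times10^{23}\,{\rm s}}{(1-m_1^2/m_2^2)^2}\left(\frac{m_1}{2\,{\rm TeV}}\right)^2\nonumber\\
&\times\left(\frac{T_R}{\rm GeV}\right)^2\left(\frac{3.5\,{\rm keV}}{\Delta M}\right)^3 .
\end{align}
The value $10^{23}$ s fitted in Ref.~\cite{ADG} is thus close to the longest lifetime that nondegenerate 2 TeV scalars and sub-GeV reheating could allow.

For a modulus, $Y_X\le3\times10^{-7}$ gives $G\ge6.9\times10^{-4}\,\delta$. If $N_2$ survives until today, Eq.~(\ref{xray}) and the XRISM limit at $\Delta M=3.55$ keV require
\begin{equation}
\frac1{m_1^2}-\frac1{m_2^2}<\frac1{(13\,{\rm TeV})^2},
\end{equation}
whatever the couplings. For $m_1=2$ TeV this means $(m_2-m_1)/m_1<1.2\%$. The blank-sky limit lowers this to 0.16\%.

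If instead $m_2\ge2m_1$ and $\Gamma_\alpha\le0.05\,m_\alpha$, then $\delta\ge3/(4m_1^2)$ and $w\le1/(16m_1^2)$. Equation~(\ref{Gbound}) gives $G\ge3.1\times10^{-3}/m_1^2$, and so
\begin{equation}
m_1>28\,{\rm TeV}\left(\frac{\Delta M}{3.55\,{\rm keV}}\right)\left(\frac{\tau_{\rm lim}}{10^{27}\,{\rm s}}\right)^{1/4}.
\end{equation}
The blank-sky limit raises this to 75 TeV. For comparison, the collider limits on these scalars in Ref.~\cite{ADD} reach a few TeV.

\section{Other signals of the model}

Dinucleon decay limits $|\lambda_{\alpha1}\lambda'_{\alpha12}|$ to about $10^{-6}$ for a single Majorana singlet and TeV scalars~\cite{DevMohapatra,ADD}. In the symmetric model the exchanges of $N_1$ and $N_2$ have opposite signs. At momentum transfer $Q$ the amplitude contains
\begin{equation}
\frac12\left[\frac{M_2}{Q^2-M_2^2}-\frac{M_1}{Q^2-M_1^2}\right]\simeq\frac{\Delta M}{2}\,\frac{Q^2+M^2}{(Q^2-M^2)^2}.
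\end{equation}
It is suppressed by a factor of order $\Delta M/M$. The limit on the coupling product is therefore relaxed by roughly $\sqrt{M/\Delta M}\simeq500$.

The absence of cancellations also turns Eq.~(\ref{xray}) into a limit on every singlet coupling, since $\sum_i|\lambda_{\alpha i}|^2\le Gm_\alpha^2$. For a 3 TeV scalar and a 3.55 keV line, XRISM requires $|\lambda_{\alpha i}|<6\times10^{-3}$. The couplings of order $0.1$ that give monojet and monotop signals~\cite{DGK} are then excluded. Observing these signals together with the line would rule out a symmetry origin of the splitting. The DM--nucleon cross section is at most of order $G^2M^2/16\pi\sim10^{-52}\,{\rm cm}^2$, far too small to detect.

The diquark couplings can be of order one, so dijet resonances remain a possible signal. In the example above, single production proceeds only from $s$ and $b$ sea quarks. We have not recast the LHC dijet searches for this point. By Eq.~(\ref{Gbound}), a measurement of either a scalar width or the scalar mass splitting would fix a minimum line flux for given $\Delta M$ and $Y_X$.

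\section{Conclusion}

We have shown that the keV line of light nonthermal DM has a minimum strength once the singlet degeneracy is attributed to a symmetry. The symmetry makes all contributions to the transition moment add, and the same sum limits the CP violation in scalar decays. The observed baryon and DM abundances then imply Eq.~(\ref{main}), on and off resonance. The couplings in Eq.~(\ref{sat}) attain the minimum, so it cannot be improved at this order.

The bound assumes the nonthermal history of Sec.~II. It becomes weak if the scalars are very heavy, or if they are both very narrow and very degenerate. Without the symmetry it can be evaded by taking $\zeta$ small. Outside these cases, X-ray line searches test this mechanism of baryogenesis, and for modulus decay they already reach scalar masses of tens of TeV.

\end{document}
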